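# The number of moduli of real homotopy types of complex nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latorre, Ugarte and Villacampa found a one-parameter family, and later a two-parameter family, of pairwise non-isomorphic 8-dimensional nilpotent Lie algebras with complex structures. We construct a four-parameter family and prove that four is the maximum. In dimension $2n$ we prove that the maximum is $\frac49n^3+O(n^{5/2})$. The same counts hold for real homotopy types of nilmanifolds with invariant complex structures.

## 1. Introduction

Complex structures on nilmanifolds are assumed invariant throughout. A real nilpotent Lie algebra is the Lie algebra of a nilmanifold exactly when it has a basis with rational structure constants (Mal'cev). Two nilmanifolds have the same real homotopy type exactly when their Lie algebras are isomorphic; see [LUV1, §4].

Let $\mathcal B_N=\operatorname{Hom}(\Lambda^2\mathbb R^N,\mathbb R^N)$. For a class $\mathcal C$ of $N$-dimensional real Lie algebras, let $\operatorname{par}\mathcal C$ be the least dimension of a semialgebraic subset of $\mathcal B_N$ that meets every isomorphism class in $\mathcal C$. Put

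- $m(2n)=\operatorname{par}\{$nilpotent Lie algebras of dimension $2n$ admitting a complex structure$\}$;
- $m_{\mathbb Q}(2n)=\operatorname{par}\{$those among them that have a rational basis$\}$.

Thus $m_{\mathbb Q}(2n)\le m(2n)$, and $m_{\mathbb Q}(2n)$ is the number of parameters needed to list the real homotopy types of complex nilmanifolds of real dimension $2n$.

### Previous results

For $2n\le6$ there are finitely many algebras [Sa]. The main theorem of [LUV1] gives a one-parameter family in dimension 8, and hence infinitely many real homotopy types. Those nilmanifolds carry balanced and generalized Gauduchon metrics. The infinitude was extended to generalized complex structures of every type, in all dimensions $2n\geq 8$, in [LUV2].

The best bound I know in dimension 8 is $m_{\mathbb Q}(8)\ge2$, from the family $\mathfrak g_4^{\alpha,\beta}$ of [LUV3, Theorem 1.1]. The 8-dimensional algebras with non-nilpotent complex structures are classified in [LUV3, LU2], and the 2-step ones with complex structures in [BMT]. A full classification is not available.

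For large $N$, Neretin [N] proved that complex Lie algebras of dimension $N$ depend on $\frac2{27}N^3+O(N^{8/3})$ parameters. Applied with $N=n$ and $N=2n$, this places $m(2n)$ between $\frac4{27}n^3$ and $\frac{16}{27}n^3$, up to lower-order terms.

### New results

Let $\Omega=\{a\in\mathbb R^4: 0<a_1<a_2<1,\ a_3>0,\ a_4>5\}$. For $a\in\Omega$ define $\mathfrak g_a$ by
$$
\begin{aligned}
&de^1=de^2=de^3=0,\qquad de^4=e^{23},\quad de^5=e^{31},\quad de^6=e^{12},\qquad de^7=e^{14}-e^{36},\\
&de^8=e^{14}-2e^{25}+e^{36}+e^{15}+e^{26}+a_1e^{24}+a_2e^{35}+a_3e^{16}+a_4e^{34}.
\end{aligned}
$$

**Theorem A.** *The $\mathfrak g_a$, $a\in\Omega$, are pairwise non-isomorphic 3-step nilpotent Lie algebras, and each admits a complex structure. The number of parameters is optimal:*
$$m_{\mathbb Q}(8)=m(8)=4 .$$

**Theorem B.** *As $n\to\infty$,*
$$\tfrac49n^3-O(n^2)\ \le\ m_{\mathbb Q}(2n)\ \le\ m(2n)\ \le\ \tfrac49n^3+O(n^{5/2}).$$
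*The lower bound already holds for complex nilmanifolds that carry both a balanced metric and a metric that is $k$-th Gauduchon for all $1\le k\le n-1$. The upper bound holds for all real Lie algebras with a complex structure, nilpotent or not.*

So requiring a complex structure asymptotically removes exactly one quarter of the parameters. The lower bound in Theorem B is a direct count in the manner of Higman [H]; the main point is the matching upper bound.

## 2. Counting parameters

We use the dimension theory of semialgebraic sets, and the fact that a semialgebraic equivalence relation has a semialgebraic set of representatives [vdD, Chapters 4 and 6].

**Lemma 1.**

(a) *Let $\Omega'\subset\mathbb R^r$ be non-empty, open and semialgebraic, and let $f:\Omega'\to\mathcal B_N$ be a polynomial family of Lie brackets. If the preimage of every isomorphism class has dimension at most $e$, then $\operatorname{par}f(\Omega'\cap\mathbb Q^r)\ge r-e$.*

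(b) *Suppose that the complexification of every member of $\mathcal C$ is isomorphic to a member of a constructible set $W\subset\mathcal B_N\otimes\mathbb C$ of complex dimension at most $r$. Then $\operatorname{par}\mathcal C\le r$.*

*Proof.* (a) Let $S$ be a semialgebraic set meeting all the classes in question, and let $Z=\{(p,s)\in\Omega'\times S:f(p)\cong s\}$. The projection of $Z$ to $\Omega'$ is semialgebraic and dense, so $\dim Z\ge r$. Projecting to $S$ gives $\dim Z\le\dim S+e$.

(b) Let $W_j\subset W$ consist of the points whose $GL_N(\mathbb C)$-orbit has dimension $j$. The constructible set $GL_N(\mathbb C)W_j$ has dimension at most $r+j$. Hence its set $Z_j$ of real points has real dimension at most $r+j$. Every $GL_N(\mathbb R)$-orbit in $Z_j$ has dimension $N^2-\dim\operatorname{Der}=j$. A semialgebraic set of representatives for $Z_j$ therefore has dimension at most $r$. Take the union over $j$. ∎

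## 3. The four-parameter family

Let $\mathfrak f$ be the free 2-step nilpotent Lie algebra on three generators, over $\mathbb R$ or $\mathbb C$. Write $\mathfrak f^*=E\oplus F$, where $dE=0$ and $d:F\to\Lambda^2E$ is an isomorphism. A basis $e^1,e^2,e^3$ of $E$ determines a basis of $F$ by $df^1=e^{23}$, $df^2=e^{31}$, $df^3=e^{12}$. For $M\in\operatorname{End}E$ put
$$\Theta_M=\sum_jM(e^j)\wedge f^j=\sum_{i,j}M_{ij}\,e^i\wedge f^j .$$

Since $e^i\wedge df^j=\delta_{ij}e^{123}$, we have $d\Theta_M=-(\operatorname{tr}M)e^{123}$. The same identity shows that replacing the basis $(e^j)$ by $(ge^j)$ multiplies $\Theta_M$ by $\det g$. The forms in $\Lambda^2E$ are exact, and $d$ is injective on $\Lambda^2F$. Hence $M\mapsto[\Theta_M]$ identifies $\mathfrak{sl}(E)$ with $H^2(\mathfrak f)$.

For a plane $\Pi=\langle A,B\rangle\subset\mathfrak{sl}(E)$, define $\mathfrak g_\Pi$ by adjoining 1-forms $z^1,z^2$ with $dz^1=\Theta_A$ and $dz^2=\Theta_B$. This is an 8-dimensional 3-step nilpotent Lie algebra.

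**Lemma 2.** *$\mathfrak g_\Pi\cong\mathfrak g_{\Pi'}$ if and only if $\Pi$ and $\Pi'$ are conjugate under $GL(E)$.*

*Proof.* Each $g\in GL(E)$ extends to an automorphism of $(\Lambda\mathfrak f^*,d)$ preserving $F$. It sends $\Theta_M$ to $(\det g)\Theta_{gMg^{-1}}$, which proves "if".

Conversely, an isomorphism preserves $E=\ker d$ and $E\oplus F=d^{-1}(\Lambda^2E)$. If it acts on $E$ by $g$, then on $F$ it agrees with the extension of $g$ modulo $E$. So it sends $\Theta_M$ to $(\det g)\Theta_{gMg^{-1}}$ modulo $\Lambda^2E$. The exact 2-forms on $\mathfrak g_\Pi$ are $\Lambda^2E\oplus\{\Theta_M:M\in\Pi\}$. Therefore $g\Pi g^{-1}=\Pi'$. ∎

**Proposition 3.** *If $A,B\in\mathfrak{sl}_3(\mathbb R)$ are independent and have no common real eigenvector, then $\mathfrak g_{\langle A,B\rangle}$ admits a complex structure.*

*Proof.* Let $\omega\in E\otimes\mathbb C$ be an eigenvector of $M=A+iB$. A real eigenvector of $M$ would be an eigenvector of both $A$ and $B$. Hence $\omega,\bar\omega$ are independent.

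Choose a real $t\in E$ such that $\omega,\bar\omega,t$ is a basis. Define $x\in F$ and $\sigma\in F\otimes\mathbb C$ by
$$dx=i\,\omega\wedge\bar\omega,\qquad d\sigma=\omega\wedge t .$$
Put $\varphi=x+it$, and let $I$ be the ideal of the exterior algebra generated by $\omega,\varphi,\sigma$. Clearly $d\omega,d\varphi,d\sigma\in I$.

The basis of $F\otimes\mathbb C$ determined by $(\omega,\bar\omega,t)$ is $(\bar\sigma,-\sigma,-ix)$. So $\Theta_M$ is a multiple of
$$M\omega\wedge\bar\sigma-M\bar\omega\wedge\sigma-i\,Mt\wedge x .$$
The first two terms lie in $I$, since $M\omega\in\mathbb C\omega$. Modulo $I$ we have $x\equiv-it$, so the third term is congruent to a multiple of $\bar\omega\wedge t=d\bar\sigma$.

Hence, for some $\lambda\in\mathbb C$, the form $\tau=z^1+iz^2-\lambda\bar\sigma$ satisfies $d\tau\in I$. The forms $\omega,\varphi,\sigma,\tau$ and their conjugates are a basis. Declaring $\omega,\varphi,\sigma,\tau$ to be of type $(1,0)$ defines an almost complex structure. It is integrable because their differentials have no $(0,2)$-part. ∎

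**Proof of the first assertion of Theorem A.** We have $\mathfrak g_a=\mathfrak g_{\Pi_a}$, where $\Pi_a=\langle A,B_a\rangle$ and
$$A=\begin{pmatrix}1&0&0\\0&0&0\\0&0&-1\end{pmatrix},\qquad B_a=\begin{pmatrix}1&1&a_3\\a_1&-2&1\\a_4&a_2&1\end{pmatrix}.$$
The eigenlines of $A$ are the coordinate axes, and $B_a$ preserves none of them. So Proposition 3 applies.

Next,
$$\det(sA+B_a)=2s^2+(a_1-a_2)s+(a_4-a_1-a_2-2+a_1a_2a_3+2a_3a_4).$$
On $\Omega$ the constant term exceeds $1$ and $|a_1-a_2|<1$, so there is no real root. Thus the singular elements of $\Pi_a$ are the multiples of $A$.

Suppose $g\Pi_ag^{-1}=\Pi_{a'}$. Then $gAg^{-1}=\pm A$, so $g$ is diagonal or antidiagonal. The line $\mathbb RB_a$ is the orthogonal of $A$ in $\Pi_a$ for the trace form. Hence $gB_ag^{-1}=\lambda B_{a'}$, and the central entry gives $\lambda=1$.

An antidiagonal $g$ would exchange the products $B_{12}B_{21}=a_1$ and $B_{23}B_{32}=a_2$. This contradicts $a_1<a_2$ and $a_1'<a_2'$. A diagonal $g$ preserving $B_{12}=B_{23}=1$ is scalar. So $a=a'$. ∎

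Lemma 1(a) now gives $m_{\mathbb Q}(8)\ge4$.

## 4. Four is the maximum

We prove $m(8)\le4$, using three known results.

1. The 8-dimensional nilpotent Lie algebras with a strongly non-nilpotent complex structure form finitely many families with at most two parameters [LUV3, Theorem 1.1]. Exactly ten algebras have a weakly non-nilpotent one [LU2, Theorem 4.1]. Every other complex structure is nilpotent.
2. A nilpotent complex structure has a $(1,0)$-basis with $d\omega^j\in\Lambda^2\langle\omega^i,\bar\omega^i:i<j\rangle$ [CFGU].
3. There are finitely many real 2-step nilpotent Lie algebras of dimension 8 [BDG]; see also the list in [BMT].

So we may assume that the complex structure is nilpotent and that $\mathfrak g$ has step at least 3. By Lemma 1(b), it suffices to put $\mathfrak g\otimes\mathbb C$ in one of finitely many normal forms with at most four complex parameters. In this section all spaces are complex, and juxtaposition of forms is the wedge product.

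### 4.1. Reduction to four types

Let $\omega,\varphi,\sigma,\tau$ be a basis as in fact 2. The forms $\omega,\varphi,\sigma$ and their conjugates span the dual of a 6-dimensional algebra $\mathfrak h$. The algebra $\mathfrak g\otimes\mathbb C$ is a central extension of $\mathfrak h$. It is determined by the $\operatorname{Aut}\mathfrak h$-orbit of
$$\Pi=\langle[d\tau],[d\bar\tau]\rangle\subset H^2(\mathfrak h).$$
We write $\Theta_1,\Theta_2$ for any spanning pair of $\Pi$, and compute modulo exact forms.

**Lemma 4.** *The basis can be chosen so that one of the following holds. In (II) and (III), $E=\langle e_1,e_2\rangle$ consists of closed forms and $dx=e_1e_2$.*

- **(I)** $\mathfrak h=\mathfrak f$.
- **(II)** $\mathfrak h^*=E\oplus U\oplus\langle x\rangle$, *with $\dim U=3$, $dU=0$, and $\Theta_j\in xE+EU+\Lambda^2U$.*
- **(III)** $\mathfrak h^*=E\oplus\langle x,t\rangle\oplus Y$, *with $dt=0$, $dY\subset\langle x,t\rangle E$, $dY\not\subset tE$, and $\Theta_j\in YE+\langle xt\rangle+\langle x,t\rangle E$.*
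- **(IV)** $\mathfrak h^*=V\oplus Y$, *with $\dim V=4$, $dV=0$, $d:Y\to\Lambda^2V$ injective, and $\Theta_j\in YV+\Lambda^2V$.*

*Proof.* Put $V=\langle\omega,\bar\omega,\varphi,\bar\varphi\rangle$ and $Y=\langle\sigma,\bar\sigma\rangle$. If $d\varphi\neq0$ and $d\sigma\in dV$, subtract a multiple of $\varphi$ from $\sigma$ to make it closed, and then exchange $\varphi$ and $\sigma$. If $d\varphi=d\sigma=0$, the step is at most 2. So we may assume $d\sigma\notin dV$.

Write $d\tau=w\,\sigma\bar\sigma+\sigma\alpha+\bar\sigma\beta+\gamma$, where $\alpha,\beta\in V$, $\gamma\in\Lambda^2V$, and $\beta$ has type $(1,0)$. The terms of $d^2\tau=0$ containing $\bar\sigma$ and $\sigma$ give $w\,d\sigma=d\beta$ and $w\,d\bar\sigma=-d\alpha$. Hence $w=0$ and $d\alpha=d\beta=0$.

Suppose $d\varphi=0$. If $d$ is injective on $Y$, we have (IV). Otherwise $Y=\langle x,t\rangle$ with $dt=0$, and $\Theta_j\in x\xi_j+\Lambda^2(V\oplus\langle t\rangle)$ with $\xi_j\in V$ and $dx\wedge\xi_j=0$. Some $\xi_j$ is non-zero, since the step is at least 3. So $dx=e_1e_2$ is decomposable and $\xi_1,\xi_2\in E$. This is (II).

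Suppose $d\varphi\ne0$. Normalize $d\varphi=i\omega\bar\omega$, write $\varphi=x+it$ with $x,t$ real, and put $E=\langle\omega,\bar\omega\rangle$. The closed form $d\sigma$ has no $xt$ term. After subtracting a multiple of $\varphi$ from $\sigma$, we have $d\sigma\in\langle x,t\rangle E$.

If $d\sigma\in tE$, integrability makes it a non-zero multiple of $t\omega$, which gives (I). Otherwise, note that $\beta\in\langle\omega\rangle$ and $\alpha\in ct+E$ for some $c$. The component of $d^2\tau$ in $xtE$ is $c\,d\sigma\wedge t$, so $c=0$. This is (III). ∎

### 4.2. Type (I)

Here $\Pi\subset\mathfrak{sl}_3(\mathbb C)$, up to conjugation. If $\dim\Pi\le1$, the Jordan form leaves at most two parameters.

A plane $\Pi=\langle A,B\rangle$ contains a non-zero singular matrix. So we may take $A$ to be $\operatorname{diag}(1,0,-1)$, $E_{13}$ or $E_{12}+E_{23}$, where the $E_{ij}$ are matrix units. The class of $B$ in $\mathfrak{sl}_3/\mathbb CA$ has seven coordinates and matters only up to scale.

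In the first two cases the diagonal torus preserves $\mathbb CA$. The weights of the coordinates are among the vertices of the root hexagon and its centre, and the centre has multiplicity at most two. If three non-zero coordinates have non-collinear weights, the torus and scalars make all three equal to $1$, leaving four. Otherwise at most four coordinates are non-zero.

In the third case, conjugation by $\exp(sA)$ replaces $B_{21}$ by $B_{21}+sB_{31}$. So we may assume that one of $B_{21},B_{31}$ is zero, leaving six coordinates. The group $\{\operatorname{diag}(\lambda,1,\lambda^{-1})\}$ preserves $\mathbb CA$, and each of its weights occurs at most twice. Either two non-zero coordinates have different weights and can both be made $1$, or at most two are non-zero. Again at most four parameters remain.

### 4.3. Type (II)

Write $\Theta_j\in x\xi_j+EU+\beta_j$, with $\beta_j\in\Lambda^2U$ and $(\xi_1,\xi_2)\ne0$. The substitutions $x\mapsto x+u$ with $u\in U$, and $u_j\mapsto u_j+\zeta_j$ with $\zeta_j\in E$, are automorphisms.

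*Case $\beta_1=\beta_2=0$.* Change bases so that $(\xi_1,\xi_2)=(e_1,\varepsilon e_2)$ with $\varepsilon\in\{0,1\}$. After a substitution in $x$,
$$\Theta_1=xe_1+e_2v_1,\qquad\Theta_2=\varepsilon xe_2+e_1v_2+e_2v_3,\qquad v_i\in U.$$
Up to $GL(U)$, the triple $(v_i)$ is determined by its space of linear relations. This leaves at most two parameters.

*Case $\beta_1,\beta_2$ independent.* Normalize the $\xi_j$ in the same way, and choose a basis of $U$ with $\beta_1=u_1u_3$ and $\beta_2=u_2u_3$. Substitutions in $u_1,u_2$ remove all terms in $Eu_3$. A substitution in $u_3$ removes $e_2u_1$ from $\Theta_1$ and $e_1u_2$ from $\Theta_2$. A substitution in $x$ then removes $e_1u_1$ and $e_1u_2$ from $\Theta_1$, without restoring any removed term. Four coefficients remain.

*Case $\dim\langle\beta_1,\beta_2\rangle=1$.* Arrange $\beta_2=0$. After adding a multiple of $\Theta_2$ to $\Theta_1$ and changing bases, $(\xi_1,\xi_2)$ is $(e_1,e_2)$, $(e_1,0)$ or $(0,e_1)$, and $\beta_1=u_1u_2$. Substitutions in $u_1,u_2$ give
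$$\Theta_1=x\xi_1+u_1u_2+\zeta_4u_3,\qquad\Theta_2=x\xi_2+\zeta_1u_1+\zeta_2u_2+\zeta_3u_3,\qquad\zeta_i\in E.$$
Modulo $SL\langle u_1,u_2\rangle$, the pair $(\zeta_1,\zeta_2)$ has at most one parameter: its determinant in rank two, its span in rank one. Modulo rescaling $u_3$, the pair $(\zeta_3,\zeta_4)$ has at most three. The total is at most four.

### 4.4. A common count for types (III) and (IV)

In both types $\Pi\subset K\oplus Q$, with notation as follows.

| Type | Grading | $K$ | $Q$ | Shifts |
|---|---|---|---|---|
| (III) | $E,\langle x,t\rangle,Y$ in degrees $1,2,3$ | closed forms in $YE\oplus\langle xt\rangle$ | $\langle x,t\rangle E/dY$ | $\ell:Y\to\langle t\rangle$ |
| (IV) | $V,Y$ in degrees $1,2$ | closed forms in $YV$ | $\Lambda^2V/dY$ | $\ell:Y\to V$ |

A *shift* is the automorphism $y\mapsto y+\ell(y)$ given by a linear map $\ell$ as in the table. It fixes $Q$, and adds to each $\kappa\in K$ a class $\ell\kappa\in Q$ that is linear in $\ell$. The grading gives automorphisms that rescale $Q$ relative to $K$ by any non-zero scalar.

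Put $q=\dim Q\in\{2,3,4\}$, and let $\Pi_0$ be the projection of $\Pi$ to $K$. If $\Pi_0=0$, then $\Pi\subset Q$ has at most four parameters. For a *fixed* $\Pi_0\neq0$ we have two bounds.

**(C1)** *If $\dim\Pi_0=1$, at most $2q-3$ parameters remain. In type (IV), at most four remain.*

Write $\Pi=\langle\kappa+q_1,q_2\rangle$ with $q_1,q_2\in Q$. The span of $q_2$ has at most $q-1$ parameters, and $q_1$ matters only modulo $q_2$ and up to scale. This gives the first bound.

In type (IV) we have $q=4$. The classes $\ell\kappa$ include the image of $Vv$ for some $v\ne0$, and $\dim Vv=3>\dim dY$. So they include a fixed line $S\subset Q$, modulo which we can also reduce $q_1$. This leaves at most $3+1$ parameters if $q_2\notin S$, and at most two if $q_2\in S$.

**(C2)** *If $\Pi_0=\langle\kappa_1,\kappa_2\rangle$ is a plane and $r$ is the rank of $\ell\mapsto(\ell\kappa_1,\ell\kappa_2)$, at most $\max(2q-r-1,0)$ parameters remain.*

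Indeed $\Pi=\langle\kappa_1+q_1,\kappa_2+q_2\rangle$, and $(q_1,q_2)$ matters only modulo shifts and up to scale.

### 4.5. Type (III)

Let $D=dY$. We may change the basis of $E$, rescale $t$, and replace $x$ by $x+\mu t$. This leaves finitely many possibilities for $D$, as follows.

- If $D$ projects onto $xE$, then $D=\{x\xi+tP\xi:\xi\in E\}$. Here $P\in\operatorname{End}E$ matters only up to conjugation and $P\mapsto\lambda P+\mu$, which gives three cases.
- Otherwise $D$ is $\langle xe_1+\varepsilon te_2\rangle$, $\langle xe_1+\varepsilon te_2,te_1\rangle$ or $\langle xe_1,te_2\rangle$, with $\varepsilon\in\{0,1\}$.

The differential maps $YE\oplus\langle xt\rangle$ onto $\langle x,t\rangle e_1e_2$, so $\dim K=3$.

*Case $\dim D=2$.* Here $q=2$, and $\Pi_0$ has at most two parameters. By (C1) and (C2), the total is at most four unless $\Pi_0$ is a plane with $r=0$.

In that case $\Pi_0\subset YE_0\oplus\langle xt\rangle$, where $E_0=\{\zeta\in E:t\zeta\in D\}$ has dimension at most one. Since $xt$ is not closed, the closed forms in this space have dimension at most two. So $\Pi_0$ is unique, and (C2) leaves three parameters.

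*Case $\dim D=1$.* Here $q=3$. Take $dy_1=xe_1+\varepsilon te_2$ and $dy_2=0$. Then
$$K=\langle y_1e_1+\varepsilon xt,\ y_2e_1,\ y_2e_2\rangle .$$
Multiplying $(e_1,e_2,x,t,y_1,y_2)$ by $(\lambda,\mu,\lambda\mu,\lambda^2,\lambda^2\mu,\nu)$ is an automorphism. It rescales these three forms by the independent factors $\lambda^3\mu,\ \lambda\nu,\ \mu\nu$. So there are finitely many $\Pi_0$ up to automorphism.

For a line, (C1) leaves three parameters. A plane contains some $y_2\zeta\neq0$, and $t\zeta\notin D$. Thus $r\ge1$, and (C2) leaves at most four.

### 4.6. Type (IV)

The line $\mathbb P(dY)$ is secant to, tangent to, or contained in the Klein quadric. This gives the three standard normal forms (a), (b), (c) below.

In each of them we show that the lines in $K$ form finitely many orbits, so that (C1) settles the case $\dim\Pi_0=1$. For a fixed plane, (C2) leaves at most four parameters if $r\ge3$, and at most three if $r\ge4$.

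**(a)** $V=E\oplus E'$, $\ dy=e_1e_2$, $\ dy'=e_1'e_2'$.

Here $K=yE\oplus y'E'$ and $Q=EE'$. Up to $GL(E)\times GL(E')$, a subspace of $K$ is determined by its dimension and the dimensions of its intersections with the two summands. So there are finitely many orbits.

Let $\kappa_j=y\xi_j+y'\xi_j'$ span a plane different from both summands. The shift with $\ell(y)=v'\in E'$ and $\ell(y')=v\in E$ adds $v'\xi_j+v\xi_j'$ to $\kappa_j$. Suppose both of these vanish and $(v,v')\ne0$. Then $v$ and $v'$ are both non-zero, and $(\xi_j,\xi_j')=c_j(v,v')$ for scalars $c_j$. This contradicts the independence of the $\kappa_j$. So $r\ge4$.

If $\Pi_0$ is a summand, say $yE$, then $(q_1,q_2)$ amounts to four vectors of $E'$. Up to $GL(E')$ these are determined by their space of linear relations, which has at most four parameters.

**(b)** $V=E\oplus E'$, $\ dy=e_1e_2$, $\ dy'=e_1'e_2+e_1e_2'$.

Let $\xi\mapsto\xi'$ be the isomorphism $E\to E'$ sending $e_j$ to $e_j'$. Then
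$$K=\{\kappa(\xi,\zeta)=y'\xi+y(\xi'+\zeta):\xi,\zeta\in E\},\qquad Q=\langle e_1e_1',\,e_1e_2',\,e_2e_2'\rangle\oplus\langle e_1'e_2'\rangle .$$

The group $GL(E)$ acts on $E$ and $E'$ simultaneously. For $P\in\operatorname{End}E$ there is also the automorphism $\xi'\mapsto\xi'+P\xi$, $\ y'\mapsto y'+(\operatorname{tr}P)y$. It adds $(P+\operatorname{tr}P)\xi$ to $\zeta$, and $P+\operatorname{tr}P$ is an arbitrary endomorphism of $E$.

Hence every line is equivalent to that of $\kappa(e_1,0)$ or $\kappa(0,e_1)$. Every plane is equivalent to $yE$, or to the span of $\kappa(e_1,0)$ and one of $\kappa(e_2,0)$, $\kappa(0,e_1)$, $\kappa(0,e_2)$.

The classes $\ell\kappa(e_1,0)$ include $e_1e_1'$, $e_1e_2'$ and $e_1'e_2'$. So $r\ge3$ unless $\Pi_0=yE$. In that case $GL(E)$ makes the two coefficients of $e_1'e_2'$ in $(q_1,q_2)$ equal to $(0,0)$ or $(1,0)$. The shifts with $\ell(y)\in E'$ remove two of the other six coefficients, leaving four.

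**(c)** $V=\langle e\rangle\oplus E\oplus\langle u\rangle$, $\ dy_1=ee_1$, $\ dy_2=ee_2$.

Here $Q=\langle e_1e_2\rangle\oplus u\langle e,e_1,e_2\rangle$, and $K$ consists of the forms
$$\kappa(s,\zeta)=\sum s_{ij}y_ie_j+\sum\zeta_iy_ie,\qquad s=s^{T},\quad \zeta\in\mathbb C^2 .$$

Besides $GL(E)$, we use three kinds of automorphism:

- $e_j\mapsto e_j+\mu_je$, which adds $s\mu$ to $\zeta$;
- rescaling $e,y_1,y_2$ together, which rescales $\zeta$ relative to $s$;
- rescaling $u$, which fixes $K$.

There are finitely many orbits of lines. Indeed, if $s$ has rank two we can take $\zeta=0$. If $s=\operatorname{diag}(1,0)$ we can take $\zeta=0$ or $(0,1)$. If $s=0$ we can take $\zeta=(1,0)$.

Shifts with values in $E$ add $\chi(s)\,e_1e_2$ to $\kappa(s,\zeta)$, where $\chi$ is an arbitrary linear functional. The shift $\ell(y_i)=\mu_iu$ adds $u\big(\sum_j(s\mu)_je_j+(\mu\cdot\zeta)e\big)$.

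Let $\kappa(s_1,\zeta^1)$ and $\kappa(s_2,\zeta^2)$ span a plane $\Pi_0$. There are three cases.

*The $s_j$ are independent.* There are two pencils of binary quadratic forms up to $GL_2$, and for both the map $\mu\mapsto(s_1\mu,s_2\mu)$ is injective. So $(\zeta^1,\zeta^2)$ has at most $4-2-1=1$ parameter. Also $r\ge2+2$. The total is at most $1+3$.

*The $s_j$ span a line.* Take $s_2=0$. The lines through $s_1$ and $\zeta^2$ amount to at most three points of $\mathbb P^1$, so they have finitely many configurations. The class of $\zeta^1$ modulo $\zeta^2$ can be scaled to $0$ or $1$. So there are finitely many $\Pi_0$.

We have $r\ge3$ unless some $\mu\ne0$ annihilates $s_1,\zeta^1,\zeta^2$. In that case we may take $\Pi_0=\langle y_1e_1,y_1e\rangle$. After a shift,
$$\Theta_1=y_1e_1+uv_1,\qquad\Theta_2=y_1e+b\,e_1e_2+uv_2,\qquad v_j\in\langle e,e_1,e_2\rangle .$$
Rescaling $e_2,y_2$ makes $b\in\{0,1\}$. Of the six coefficients of $(v_1,v_2)$, the shift $y_1\mapsto y_1+\mu u$ removes one, and rescaling $u$ removes another. Four remain.

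*Both $s_j$ vanish.* Then $\Pi_0=Ye$. The group $GL(E)$ makes the two coefficients of $e_1e_2$ equal to $(0,0)$ or $(1,0)$. Shifts remove the two coefficients of $ue$. Four remain.

This proves $m(8)\le4$ and completes the proof of Theorem A. ∎

## 5. The lower bound in Theorem B

Recall that a Hermitian form $F$ is *balanced* if $dF^{n-1}=0$, and *$k$-th Gauduchon* if $\partial\bar\partial F^k\wedge F^{n-k-1}=0$.

Let $n\ge6$, $p=\lceil2n/3\rceil$ and $q=n-p$. Consider $(1,0)$-forms $\omega^1,\dots,\omega^p,\tau^1,\dots,\tau^q$ with
$$d\omega^a=0,\qquad d\tau^j=\alpha_j+\eta_j .$$
Here $\alpha_j$ is a $(2,0)$-form in the $\omega^a$, and $\eta_j=\sum c^j_{ab}\,\omega^a\wedge\bar\omega^b$ with $\sum_ac^j_{aa}=0$. Fix $\alpha_1=0$ and $\eta_1=i(\omega^{1\bar1}+\omega^{2\bar2}-2\omega^{3\bar3})$, and leave the other forms free.

This is an injective affine family of 2-step nilpotent brackets with complex structure. It is defined over $\mathbb Q$ and has $(q-1)(3p^2-p-2)$ real parameters. Isomorphism classes in $\mathcal B_{2n}$ have dimension at most $4n^2$. By Lemma 1(a), the rational members of the family need at least
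$$(q-1)(3p^2-p-2)-4n^2=\tfrac49n^3-O(n^2)$$
parameters.

It remains to construct the metrics. For $R,\lambda>0$ put
$$F_R=i\sum_{a\ne3}\omega^{a\bar a}+iR\,\omega^{3\bar3},\qquad\Phi_\lambda=i\lambda\,\tau^{1\bar1}+i\sum_{j\ge2}\tau^{j\bar j},\qquad F=F_R+\Phi_\lambda .$$
The form $F^{n-1}$ is a linear combination of $F_R^p\wedge\Phi_\lambda^{q-1}$ and $F_R^{p-1}\wedge\Phi_\lambda^q$. For $R=1$, the trace condition gives $F_1^{p-1}\wedge d\tau^j=0$, so both terms are closed. Thus $F$ is balanced for $R=1$.

For any $R$, we have $\partial\bar\partial\,\tau^{j\bar j}=\eta_j\wedge\bar\eta_j-\alpha_j\wedge\bar\alpha_j$. Hence $i\partial\bar\partial F\wedge F^{n-2}$ has the same sign as
$$\Big(-\lambda\,\eta_1^2+\sum_{j\ge2}(\alpha_j\wedge\bar\alpha_j-\eta_j\wedge\bar\eta_j)\Big)\wedge F_R^{p-2}.$$
The non-zero eigenvalues of $\eta_1$ relative to $F_R$ are $1,1,-2/R$. So $\eta_1^2\wedge F_R^{p-2}$ has the sign of $1-4/R$.

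For large $\lambda$, the displayed form therefore has opposite signs at $R=1$ and $R=5$. It vanishes at some intermediate $R$, where $F$ is first Gauduchon. By [LU1, Proposition 2.2], an invariant first Gauduchon metric is $k$-th Gauduchon for all $k\le n-2$. The case $k=n-1$ holds because an exact invariant top-degree form vanishes. ∎

## 6. The upper bound in Theorem B

The idea of cutting a basis into small blocks and controlling the subalgebras they generate goes back to Sims's enumeration of $p$-groups [Si]. As I recall, the exponent $5/2$ in that enumeration is due to unpublished work of Newman and Seeley. The argument below does not use either result.

Fix a complex structure on the vector space $\mathbb R^{2n}$, and write $L=\mathbb C^{2n}=A\oplus\bar A$ for its eigenspace decomposition. Let $\mathcal L_n\subset\mathcal B_{2n}$ be the real algebraic set of Lie brackets with $[A,A]\subset A$. It meets the isomorphism class of every Lie algebra with a complex structure. So it suffices to prove
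$$\dim\mathcal L_n\le\tfrac49n^3+O(n^{5/2}).$$
We do this by encoding each bracket injectively by that many real numbers.

### 6.1. Thin subspaces

We need a standard fact about spaces of matrices of bounded rank (cf. Flanders [Fl]).

**Lemma 5.** *Let $f_0$ have maximal rank in a complex vector space $W$ of linear maps. Then $f(\ker f_0)\subset\operatorname{im}f_0$ for all $f\in W$.*

*Proof.* Let $f_0v_1,\dots,f_0v_r$ be a basis of $\operatorname{im}f_0$. Suppose $f_0v=0$ and $fv\notin\operatorname{im}f_0$. For small $\epsilon\ne0$, the $r+1$ vectors $(f_0+\epsilon f)v_i$ and $fv$ are independent. They all lie in the image of $f_0+\epsilon f$, contradicting maximality. ∎

Fix a bracket in $\mathcal L_n$. For $u\in A^k$, let $P(u)\subset A$ be the complex subalgebra generated by the entries of $u$. Let $H(u)\subset L$ be the one generated by the entries of $u$ and $\bar u$. Put
$$p_k=\max_u\dim P(u),\qquad h_k=\max_u\dim H(u).$$
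Both sequences are non-decreasing, and $p_k+h_k\le3n$. Let $k_0=\lceil\sqrt{6n}\,\rceil$. By the pigeonhole principle there is a $k$ with $k_0\le k<2k_0$ and
$$\delta:=(p_{k+1}-p_k)+(h_{k+1}-h_k)\le 3n/k_0\le k/2 .$$

Fix this $k$. Call $u\in A^k$ *generic* if it attains both maxima. The generic tuples form a dense open set, because the two dimensions are ranks of matrices whose entries are polynomials in $u,\bar u$.

Call a subspace $X\subset A$ *thin* if
$$\dim[X,A]\le p_k+\delta\qquad\text{and}\qquad\dim[X,\bar A]\le h_k+\delta,$$
where the bracket of two subspaces means the linear span of the brackets.

**Lemma 6.** *The span $U$ of a generic tuple $u$ contains a thin subspace of codimension at most $\delta$.*

*Proof.* For $w\in A$, consider the map $U\to A/P(u)$, $v\mapsto[v,w]$. Its image lies in $P(u,w)/P(u)$, so its rank is at most $p_{k+1}-p_k$. These maps form a vector space. Lemma 5 gives a subspace $U_1\subset U$ of codimension at most $p_{k+1}-p_k$ with $\dim[U_1,A]\le p_{k+1}$.

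Similarly, the map $U\to L/H(u)$, $v\mapsto[v,\bar w]$, has image in $H(u,w)/H(u)$. Lemma 5 gives $U_2\subset U$ of codimension at most $h_{k+1}-h_k$ with $\dim[U_2,\bar A]\le h_{k+1}$. Take $U_1\cap U_2$. ∎

### 6.2. A decomposition of $A$

Fix a generic $u$ and put $H=H(u)$, so that $\bar H=H$. Let $Y=H\cap A$, and let $H_A$ be the projection of $H$ to $A$ along $\bar A$. Choose $T$ with $H_A=Y\oplus T$. Put
$$y=\dim Y,\qquad t=\dim T,\qquad x=n-y-t .$$
The projection $H\to H_A$ has kernel $\bar Y$, and $P(u)\subset Y$. Therefore
$$h_k=2y+t,\qquad p_k\le y. \tag{1}$$
Every element of $\bar H_A$ is the $\bar A$-component of an element of $H$, so it lies in $H+H_A=H+T$. Together with the conjugate statement, this gives
$$H+T=H_A\oplus\bar H_A=H+\bar T. \tag{2}$$

Now enlarge $H_A$ step by step. As long as the subspace constructed so far has codimension at least $k$ in $A$, choose a generic tuple that is linearly independent modulo it. Adjoin the thin subspace given by Lemma 6, which has dimension at least $k/2$. We obtain
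$$A=Y\oplus T\oplus X_1\oplus\dots\oplus X_s\oplus R,$$
where each $X_i$ is thin, $\dim R<k$, and $s\le2n/k$. In particular $k$, $\delta$, $s$ and $\dim R$ are all $O(\sqrt n)$.

Put $X=\bigoplus X_i$, so that $\dim X\le x$. Choose a basis of $A$ adapted to the decomposition, and let $v_1,v_2,\dots$ be its vectors in $X$.

### 6.3. The record of a bracket

The integers $k,\delta,y,t,s,\dim X_i$ take finitely many values for each $n$. Given these integers, a *record* of the bracket consists of the following data.

1. The tuple $u$, the adapted basis, and the operators $\operatorname{ad}z\in\operatorname{End}L$, where $z$ is an entry of $u$ or a basis vector of $R$.
2. For each $i$, a list of $y+\delta$ vectors whose span contains $[X_i,A]$, and a list of $2y+t+\delta$ vectors whose span contains $[X_i,\bar A]$. These exist by (1).
3. Coefficients expressing the following brackets in terms of the appropriate list for the block containing $v_a$:
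   - $[v_a,v_b]$ for $a<b$;
   - $[v_a,w]$ for $w$ in the basis of $T$;
   - $[v_a,\bar v_b]$ for $a\le b$.

Items 1 and 2 take $O(n^{5/2})$ real numbers. Item 3 takes at most
$$\big(x(x-1)+2xt\big)(y+\delta)+x(x+1)(2y+t+\delta)=3x^2y+x^2t+2xyt+O(n^{5/2}) \tag{3}$$
real numbers.

**Lemma 7.** *A record determines the bracket.*

*Proof.* Let $c$ be the difference of two brackets in $\mathcal L_n$ with the same record. It is alternating, commutes with conjugation, and satisfies $c(A,A)\subset A$.

Let $Z=\{z\in L:c(z,L)=0\}$, a conjugation-invariant subspace. It is a subalgebra for either bracket, because both satisfy $\operatorname{ad}[z,z']=[\operatorname{ad}z,\operatorname{ad}z']$. By item 1, $Z\supset H+R+\bar R$.

By items 2 and 3, $c(X,X)=c(X,T)=c(X,\bar X)=0$. Here the values $c(v_a,\bar v_b)$ with $a>b$ vanish by conjugation. By (2),
$$L=H+T+X+\bar X+R+\bar R .$$
Hence $X\subset Z$, and so $\bar X\subset Z$. Using (2) again, $L=Z+T=Z+\bar T$.

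Consequently $c(L,L)=c(T,T)\subset A$, and also $c(L,L)=c(\bar T,\bar T)\subset\bar A$. Since $A\cap\bar A=0$, we get $c=0$. ∎

For each choice of the integers, the pairs (bracket, record) form a semialgebraic set. By Lemma 7 this set projects injectively to the space of records. The projections of these finitely many sets to $\mathcal L_n$ cover it. So $\dim\mathcal L_n$ is at most the maximum of (3) over $x+y+t=n$, plus $O(n^{5/2})$.

### 6.4. The maximum

By homogeneity, take $x+y+t=1$ with $x,y,t\ge0$. Then
$$3x^2y+x^2t+2xyt=3x^2(1-x)+2xt(1-2x-t).$$
If $x\ge\frac12$, this is at most $3x^2(1-x)\le\frac49$. If $x\le\frac12$, it is at most
$$3x^2(1-x)+\tfrac12x(1-2x)^2=\tfrac x2+x^2(1-x)\le\tfrac38<\tfrac49 .$$
Therefore $\dim\mathcal L_n\le\frac49n^3+O(n^{5/2})$, which completes the proof of Theorem B. ∎
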